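\documentclass[preprint,amsmath,amssymb]{revtex4}
\newcommand{\E}{\mathbb{E}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\Av}{\mathcal{A}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\Do}{\mathcal{D}}
\newcommand{\gb}{\bar g}
\newcommand{\ep}{\epsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Non-perturbative renormalization group for the probability distribution in a hierarchical random-field $\phi^4$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stability of the ${\rm O}(\ep)$ fixed point of the random-field $\phi^4$ model is examined without formal expansion or truncation. We consider the ground state of a hierarchical model in $d=6+\rho-\ep$, whose random field has spectral density $k^{-\rho}$ with arbitrary $\rho>0$. For large blocks and small $\ep$, we prove that tuning one parameter brings the whole probability distribution of the effective potential within ${\rm O}(\ep^2)$ of an explicit non-Gaussian one, and keeps it there on all larger scales. The thermal exponent is $\nu=1/2+\ep/12+{\rm O}(\ep^2)$, as dimensional reduction predicts. The extra $\phi^4$ couplings, the Feldman operators and cusps cause no instability. For $\rho>2$ the distribution converges to a universal fixed point.
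\end{abstract}

\maketitle

\section{Introduction}

The critical point of the random-field Ising model \cite{im} is governed by a fixed point at zero temperature. Perturbation theory predicts dimensional reduction: the exponents in $d$ dimensions equal those of the pure model in $d-2$ \cite{aim,ps}. This prediction is false in $d=3$ \cite{i}. Just below six dimensions, the basic question is whether the fixed point of order $\ep=6-d$, which gives $\nu=1/2+\ep/12+\cdots$, is stable at all.

Three kinds of perturbation have been suspected. Br\'ezin and De Dominicis \cite{bd} found an instability due to the replica interactions
\begin{equation}
\sum_{ab}\phi_a^3\phi_b,\quad \sum_{ab}\phi_a^2\phi_b^2,\quad \sum_{abc}\phi_a^2\phi_b\phi_c,\quad \sum_{abcd}\phi_a\phi_b\phi_c\phi_d .
\label{extra}
\end{equation}
Feldman \cite{fe} argued that the operators $\sum_{ab}(\phi_a-\phi_b)^{2l}$ with large $l$ are relevant for every $\ep>0$. Finally, jumps of the ground state produce a cusp in the cumulants of the disorder, which no polynomial operator describes \cite{tt}.

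Mukaida and Sakamoto \cite{ms} applied the Harris--Lubensky renormalization group (RG) for the probability distribution of the potentials \cite{hl}. By power counting at each order of perturbation theory, they showed that the couplings (\ref{extra}) are irrelevant for small $\ep$. They left Feldman's conjecture to a non-perturbative method. Later, Kaviraj, Rychkov and Trevisani \cite{krt} computed the dimensions of the low-lying perturbations up to two loops, and found stability above $d\approx4.2$--$4.7$. Truncations of the functional RG put the threshold at $d=5.11\pm0.09$ \cite{ttb}. Random fields with power-law correlations have been studied by the same methods \cite{kmt,bray,btts,dd}.

Each of these works relies on a formal expansion or a truncation, and so cannot exclude an instability in the part that is left out. For the pure model, the $\ep$ expansion has been made rigorous on Dyson's hierarchical lattice \cite{dy,bs,ce,gk}. For the random-field model on that lattice, we know only of perturbative \cite{rb} and numerical \cite{pr} studies of the non-Gaussian critical point near the upper critical dimension.

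In this paper we prove the stability asserted in Ref.~\cite{ms}, for all three kinds of perturbation at once, in a hierarchical model. There the RG for the probability distribution is an exact map, and we keep all its cumulants and all jumps of the ground state. The random field has spectral density $k^{-\rho}$, where $\rho>0$ may be arbitrarily small. The result concerns zero temperature and large blocks. It does not cover the Euclidean lattice or $\rho=0$. The value of $\nu$ is known from perturbation theory; the new result is the non-perturbative control.

As in Ref.~\cite{gk}, we divide the potential into a polynomial and a remainder. The difficulty special to the random-field model is that the remainder has kinks, and is evaluated at a minimizer which depends on it discontinuously. We overcome this with a one-sided bound on the curvature, which prevents the minimizer from concentrating on small sets.

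The next section defines the model and states the results. In Sec.~\ref{flow} we control one RG step and derive the recursion equations. In Sec.~\ref{stab} we compare two trajectories and prove the theorems. Section~\ref{sum} contains a summary and discussion, and two appendices contain the technical estimates.

\section{Renormalization-group transformation for the random potential}

\subsection{Model}

Fix an integer $b$ and a number $\rho>0$. Let $d=6+\rho-\ep$ and $L=b^{1/d}$, and put
\begin{equation}
\lambda=L^2,\qquad \alpha=L^{1-\ep/2},\qquad \kappa=\frac{\lambda\alpha}{\sqrt b}=L^{-\rho/2},\qquad \sigma^2=1-\alpha^{-2}.
\end{equation}
Note that $\lambda/\alpha^2=L^\ep$. The system has $b^n$ sites, grouped into nested $j$-blocks of $b^j$ sites, $0\le j\le n$. Let $Q_j$ denote the average over $j$-blocks. The Hamiltonian in a uniform field $J$ is
\begin{equation}
H=\frac12(\phi,K^{-1}\phi)+\sum_a\left[U_{0,a}(\phi_a)-(h_a+J)\phi_a\right],\qquad K=\sum_{j=0}^n\lambda^jQ_j .
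\label{H}
\end{equation}
On modes of wave number $k=L^{-j}$, the operator $K$ has the eigenvalue $c_j=1+\cdots+\lambda^j$. Thus $K^{-1}$ is a ferromagnetic hierarchical interaction of order $k^2$.

To every block we attach an independent centered Gaussian variable $G$ of variance $\sigma^2$. Let $\psi_a=\sum_{j=0}^n\alpha^{-j}G_{j,a}$, where $G_{j,a}$ belongs to the $j$-block containing $a$. The random field is $h=K^{-1}\psi$. Its variance on modes of wave number $L^{-j}$ is $\sigma^2c_j^{-2}\sum_{i\le j}(b/\alpha^2)^i$, which is of order $k^{-\rho}$. The upper critical dimension is $6+\rho$, and dimensional reduction relates the model to the pure one in $d-2-\rho=4-\ep$ dimensions \cite{kmt,bray}.

Let $\gamma$ be the standard Gaussian measure and $\He_k$ the monic Hermite polynomials. We write $[w]_k=\int w\,\He_k\,d\gamma/k!$ for the Hermite coefficients of a function $w$, and $\E$ for the disorder average. Define
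\begin{equation}
\omega=\frac{\lambda^2}{\alpha^2b},\qquad B=1+\frac{\omega\sigma^2}{1-\omega},\qquad \gb=\frac{\ep\ln L}{18B}.
\end{equation}
The bare potentials are independent copies of
\begin{equation}
U_0=\frac{g_0}{4}\He_4+\frac t2\He_2+W,\qquad \gb/2\le g_0\le2\gb .
\label{bare}
\end{equation}
Here $W$ is any random $C^1$ function, independent of $h$, whose law is invariant under $\phi\to-\phi$ and which satisfies
\begin{equation}
|W'(\phi)|\le\gb^{3/2}(1+|\phi|)^3,\qquad [\E W']_1=[\E W']_3=0 .
\label{W}
\end{equation}
The last condition only fixes the meaning of $t$ and $g_0$.

The cumulants of $W$ are the couplings between replicas. A random quartic polynomial $W$ produces the interactions (\ref{extra}). A stationary $W$ produces the Feldman operators of all degrees. Since nothing is assumed about $W''$, cumulants with a cusp are also allowed.

\subsection{Recursion}

Completing the square in Eq.~(\ref{H}) gives the quadratic form of $K^{-1}$ evaluated at $\phi-\psi-c_nJ$. We use
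\[
(\zeta,K^{-1}\zeta)=\min\sum_j\lambda^{-j}(\zeta_j,\zeta_j),
\]
where the minimum is over $\zeta=\sum_j\zeta_j$ with $\zeta_j$ constant on $j$-blocks. We minimize over $\zeta_0,\zeta_1,\dots$ in turn. At level $j$ we measure the field in units of $\alpha^{-j}$ and the energy in units of $(b/\lambda\alpha^2)^j$. One step $U\mapsto U^+$ is then
\begin{equation}
V(z)=\min_y\left[U(y)+\tfrac12(z-y)^2\right],\qquad U^+=\lambda\alpha^2\Av V,
\label{rg}
\end{equation}
where
\begin{equation}
(\Av Y)(y)=\frac1b\sum_{i=1}^bY^{(i)}(y/\alpha+G_i).
\end{equation}
The $Y^{(i)}$ are independent copies of the random function $Y$, and the $G_i$ are independent of them. Additive constants in potentials play no role.

Equation (\ref{rg}) is an exact map on the probability distribution of $U$. Its first half solves the inviscid Burgers equation, whose shocks are the jumps of the ground state; this interpretation goes back to Ref.~\cite{bbm}.

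Let $U_n$ be the $n$th iterate and $F_n$ its right derivative. We define the running parameters
\begin{equation}
r_n=[\E F_n]_1,\qquad g_n=[\E F_n]_3 .
\end{equation}
They are observables. Differentiating the ground-state energy in $J$ gives the mean magnetization per site,
\begin{equation}
c_n\left[J-(\lambda\alpha)^{-n-1}\,\E F_{n+1}(\alpha^{n+1}c_nJ)\right].
\label{eos}
\end{equation}
Thus $r_{n+1}$ and $g_{n+1}$ are the linear and cubic terms of the finite-size equation of state, in scaled variables and with the free response subtracted.

\subsection{Results}

For a random function $X$ we use the norms
\begin{equation}
\|X\|_p=\sup_{y\in\mathbb R,\ q\ge2}\frac{\|X(y)\|_{L^q}}{(|y|+\sqrt q)^p},
\end{equation}
where $L^q$ refers to the disorder. They control all moments. Define random cubic polynomials by
\begin{equation}
\Psi_0=\He_3,\qquad \Psi_{n+1}=\He_3+\lambda\alpha(\Av\Psi_n-\E\Av\Psi_n).
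\end{equation}
They depend on neither $g_0$ nor $W$. Below, $C_0$ is a numerical constant fixed in Sec.~\ref{flow}. The constants in ${\rm O}(\cdot)$ depend only on $\rho$ and $b$.

\begin{theorem}\label{t1}
Let $\rho>0$, $b\ge b_0(\rho)$ and $0<\ep\le\ep_0(\rho,b)$. For every bare potential (\ref{bare}) satisfying (\ref{W}), the following hold.

(i) There is exactly one value $t=t_c$ for which $|r_n|\le C_0\gb^2$ for all $n$.

(ii) At $t=t_c$,
\[
\limsup_{n\to\infty}|g_n-\gb|={\rm O}(\ep^2),\qquad \limsup_{n\to\infty}\|F_n-\gb\Psi_n\|_5={\rm O}(\ep^2).
\]

(iii) For $t\ne t_c$, let $N$ be the first $n$ with $|r_n|>C_0\gb^2$, and put $\xi=L^N$. As $t\to t_c$, every limit point of $\ln\xi/\ln|t-t_c|^{-1}$ equals
\begin{equation}
\nu=\frac12+\frac{\ep}{12}+{\rm O}(\ep^2).
\end{equation}
\end{theorem}

By Eq.~(\ref{eos}), $\xi$ is the correlation length in the sense of finite-size scaling. It is the size at which the equation of state leaves its critical form.

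\begin{theorem}\label{t2}
Suppose in addition that $\rho>2$. At $t=t_c$, the law of $U_n-U_n(0)$ converges to a fixed point of (\ref{rg}), weakly with respect to locally uniform convergence. The fixed point is independent of $g_0$ and $W$, and has $g=\gb+{\rm O}(\ep^2)\neq0$.
\end{theorem}

\section{Non-perturbative renormalization group}
\label{flow}

\subsection{Preliminaries}

The letter $C$ denotes constants that depend only on $\rho$. We take $b$ large first and then $\ep$ small. In particular $L^\ep\le2$, $\sigma^2\ge1/2$ and $1\le B\le1.1$. Fix $\mu\in(0,1/8]$ with $\mu<\rho/4$. If $\rho>2$, we also require $\mu<(\rho-2)/4$.

All constructions below respect the reflection $y\to-y$, $G\to-G$, $W(\phi)\to W(-\phi)$. Hence the means of potentials are even, and those of their derivatives are odd.

We write $\|Y\|_{p,G}$ for the norm $\|\cdot\|_p$ of $x\mapsto Y(x+G)$, with $G$ independent of $Y$. The Cauchy--Schwarz inequality gives $\|XY\|_{p+p'}\le C\|X\|_p\|Y\|_{p'}$. Mehler's formula gives
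\begin{equation}
[\E\Av Y]_k=\alpha^{-k}[\E Y]_k .
\label{mehler}
\end{equation}
The next two lemmas are proved in Appendix~\ref{appA}. We use them only for $p\le9$.

\begin{lemma}\label{l1}
Let $p$ be odd. Then
\[
\|\Av Y-\E\Av Y\|_p\le C(b^{-1/2}+\alpha^{-p})\|Y\|_{p,G}.
\]
If the Hermite components of degree less than $m\le p$ are removed from $\E\Av Y$, the rest has norm $\|\cdot\|_p$ at most $C\alpha^{-m}\|Y\|_{p,G}$.
\end{lemma}

\begin{lemma}\label{l2}
Let $F$ be the right derivative of a random potential $U$. Suppose that $F(y)-\lambda y$ is non-increasing, and that ${\rm sgn}(y)F(y)\ge-A$ with $\|A\|_{L^q}\le\sqrt q$ for all $q\ge2$. For $0<\tau\le1$, let $y_\tau(z)$ be the largest minimizer of $U(y)+(z-y)^2/2\tau$. Then
\begin{equation}
z=y_\tau+\tau F(y_\tau),\qquad |y_\tau|\le|z|+A .
\label{min}
\end{equation}
Moreover, every random function $X$, however it depends on $U$, satisfies
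\begin{equation}
\|X(y_\tau)\|_{p,G}\le C\lambda^\mu\|X\|_p .
\label{transport}
\end{equation}
\end{lemma}

No continuity of $X$ or $y_\tau$ is needed in Eq.~(\ref{transport}). This is what allows us to keep the shocks.

Let $\Po_k$ be the space of polynomials of total degree at most $k$ in $y$ and finitely many of the block variables $G$. Give it the norm $|S|=(\E\int S^2d\gamma)^{1/2}$. If $y$ is a standard Gaussian variable, so is $y/\alpha+G$. Therefore
\begin{equation}
|\Av S-\E\Av S|\le b^{-1/2}|S| .
\label{poly}
\end{equation}
A polynomial $X$ of degree $k$ in Gaussian variables obeys the hypercontractive bound $\|X\|_{L^q}\le(q-1)^{k/2}\|X\|_{L^2}$ for $q\ge2$ \cite{ja}. Hence the coefficient of $y^j$ in $S\in\Po_k$ has $L^q$ norm at most $Cq^{(k-j)/2}|S|$. For the bounded degrees used here, it follows that $|S'|\le C|S|$, $|S_1S_2|\le C|S_1||S_2|$, and
\begin{equation}
\Big\|\sup_{|y|\le|z|+A}|S(y)|\Big\|_{k,G}\le C|S| ,
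\label{sup}
\end{equation}
with $A$ as in Lemma~\ref{l2}.

\subsection{One step}

For $\gb^2\le\eta\le\gb^{3/2}$, we say that $U$ belongs to $\Do(\eta)$ if its law is reflection symmetric and the following three conditions hold.
\begin{description}
\item[(D1)] $F=P+R$ with $P=r\He_1+g\He_3+\Pi$. Here $r=[\E F]_1$, $g=[\E F]_3$, $\Pi\in\Po_3$, $\E\Pi=0$, and
\[
|r|\le C_0\gb^2,\qquad \gb/2\le g\le2\gb,\qquad |\Pi|\le\gb/10,\qquad \|R\|_5\le\eta .
\]
\item[(D2)] $F(y)-\lambda y$ is non-increasing.
\item[(D3)] With $\theta=\gb^{0.85}$, the variable $A=\sup_{y\ne0}\big(\theta|y|-{\rm sgn}(y)F(y)\big)_+$ satisfies $\|A\|_{L^2}\le\gb^{0.76}$, and $\|A\|_{L^q}\le\sqrt q$ for all $q\ge2$.
\end{description}
Note that $|P|\le5\gb$. Since $\Pi$ is centered, it has degree at most two in $y$. We denote its coefficient of $y^2$ by $\pi$, so that $\E\pi^2\le|\Pi|^2/2$.

A bare potential with $|t|\le C_0\gb^2$ satisfies (D1) with $\Pi=0$, $R=W'$ and $\eta=\gb^{3/2}$. It also satisfies (D3), as shown in Appendix~\ref{appB}, but it does not satisfy (D2). This is harmless. Equation (\ref{min}) still holds because $U_0$ is $C^1$, and the pointwise bound (\ref{W}) then gives Eq.~(\ref{transport}) for $X=R$.

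\begin{proposition}\label{p1}
Let $U$ belong to $\Do(\eta)$, or be such a bare potential. Then $U^+$ satisfies all the conditions of $\Do(\eta^+)$, where $\eta^+=\max(\eta/2,\gb^2)$, except possibly the bound on $r$. Furthermore,
\begin{align}
r^+&=\lambda\left(r-[\E P^2]_2\right)+{\rm O}(\gb\eta),\label{rflow}\\
g^+&=L^\ep\left(g-18g^2-2\E\pi^2\right)+{\rm O}(\gb\eta),\label{gflow}\\
\pi^+&=\frac{\lambda}{\alpha b}\sum_{i=1}^b\left(\pi^{(i)}+3gG_i\right).\label{piflow}
\end{align}
\end{proposition}

\noindent\emph{Proof.}
Put $f_\tau(z)=F(y_\tau(z))=(z-y_\tau)/\tau$. By Eq.~(\ref{min}),
\[
|y_\tau-z|\le|P(y_\tau)|+\min\{|R(y_\tau)|,\,2|z|+A\}.
\]
Bound the minimum by the geometric mean, and use Eqs.~(\ref{transport}) and (\ref{sup}) together with $\gb\le\eta^{1/2}$. This gives
\begin{equation}
\|y_\tau-z\|_{3,G}\le C\lambda^{\mu/2}\eta^{1/2}.
\label{disp}
\end{equation}
Next, $f_\tau-P(z)=R(y_\tau)+P(y_\tau)-P(z)$. The mean value theorem and Eq.~(\ref{sup}) for $P'$ yield
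\begin{equation}
\|f_\tau-P\|_{5,G}\le C\lambda^\mu\eta .
\label{rem}
\end{equation}

The right derivative of $V$ is $f_1$, so $F^+=\lambda\alpha\Av f_1$. We set
\[
\Pi^+=\lambda\alpha(\Av P-\E\Av P).
\]
This gives Eq.~(\ref{piflow}), and $|\Pi^+|\le5\kappa\gb\le\gb/10$ by Eq.~(\ref{poly}). Then $R^+$ is $\lambda\alpha\Av(f_1-P)$ with the $\He_1$ and $\He_3$ components of its mean removed. The mean is odd, so Lemma~\ref{l1} applies with $m=p=5$:
\[
\|R^+\|_5\le C(\kappa+\alpha^{-2})\lambda^\mu\eta\le\eta/2 .
\]
The last inequality holds for large $b$, because $\kappa=\lambda^{-\rho/4}$ and $\alpha^{-2}\le2/\lambda$.

For the recursion equations we use the identity
\begin{equation}
V(z)=U(z)-\frac12\int_0^1f_\tau(z)^2\,d\tau .
\end{equation}
It holds because the minimum of $U(y)+(z-y)^2/2\tau$ has $\tau$-derivative $-f_\tau^2/2$ almost everywhere, and tends to $U(z)$ as $\tau\to0$. By Eq.~(\ref{rem}), $\|f_\tau^2-P^2\|_{10,G}={\rm O}(\gb\eta)$. Hence Eq.~(\ref{mehler}) gives, for $k=2,4$,
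\[
[\E U^+]_k=\lambda\alpha^{2-k}\left([\E U]_k-\tfrac12[\E P^2]_k\right)+{\rm O}(\gb\eta).
\]
Now $r=2[\E U]_2$ and $g=4[\E U]_4$. The identities
\[
\He_3^2=\He_6+9\He_4+18\He_2+6,\qquad \He_1\He_3=\He_4+3\He_2
\]
give $[\E P^2]_4=9g^2+2gr+\E\pi^2$. Since $gr={\rm O}(\gb^3)$, Eqs.~(\ref{rflow}) and (\ref{gflow}) follow.

Because $L^\ep=1+18B\gb+{\rm O}(\gb^2)$, we have
\begin{equation}
g^+-g=18g(B\gb-g)-2\E\pi^2+{\rm O}(\gb\eta).
\label{gstep}
\end{equation}
This increment is ${\rm O}(\gb^2)$. It is positive for $g\le0.6\gb$ and negative for $g\ge1.5\gb$, since $\E\pi^2\le\gb^2/200$. Thus $g^+\in[\gb/2,2\gb]$.

The function $V(z)-z^2/2$ is a minimum of affine functions, hence concave. This proves (D2) for $U^+$. Condition (D3) is verified in Appendix~\ref{appB}. \hfill$\square$

\subsection{Flow of the parameters}

The bound $|P|\le5\gb$ gives $|[\E P^2]_2|\le C_1\gb^2$ with a numerical constant $C_1$. We choose $C_0=8C_1$. By Eq.~(\ref{rflow}), $|r^+-\lambda r|\le2C_1\lambda\gb^2$. For $\lambda>4$ we conclude that
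\begin{equation}
|r|\ge\tfrac12C_0\gb^2\quad\Longrightarrow\quad {\rm sgn}(r)\,r^+>C_0\gb^2 .
\label{exit}
\end{equation}

As long as $r_n$ stays in the window $|r|\le C_0\gb^2$, Proposition~\ref{p1} can be iterated, with $\eta_n=\max(2^{-n}\gb^{3/2},\gb^2)$. Equation (\ref{piflow}) gives
\[
\E\pi_{n+1}^2=\omega\left(\E\pi_n^2+9g_n^2\sigma^2\right).
\]
Put $e_n=\E\pi_n^2-9(B-1)g_n^2$. Since $\omega(B-1+\sigma^2)=B-1$, we have $e_{n+1}=\omega e_n+{\rm O}(\gb^3)$. Equation (\ref{gstep}) becomes
\[
g_{n+1}-\gb=(1-18Bg_n)(g_n-\gb)-2e_n+{\rm O}(\gb\eta_n).
\]
As $18Bg_n\ge9\gb$ and $e_0={\rm O}(\gb^2)$, we obtain
\begin{equation}
|g_n-\gb|\le\gb(1-9\gb)^n+{\rm O}(\gb^2).
\label{gconv}
\end{equation}

\section{Stability of the critical trajectory}
\label{stab}

\subsection{Difference of two trajectories}

The errors in Eqs.~(\ref{rflow}) and (\ref{gflow}) are additive. They therefore say nothing about trajectories that start very close to each other. For those we need errors proportional to the difference.

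Let $U,\tilde U\in\Do(\eta)$ be defined on one probability space, with a jointly symmetric law. We apply the map (\ref{rg}) to independent copies of the pair, using the same $G_i$ for both members. Put $\delta r=\tilde r-r$, $\delta g=\tilde g-g$ and $\hat P=(P+\tilde P)/2$. Let $\hat r,\hat g,\hat\pi$ be the parameters of $\hat P$.

For $m=2$ or $4$, consider a decomposition that respects the reflection,
\begin{equation}
D\equiv\tilde U-U=S+T+Z+{\rm const},\qquad S\in\Po_m,\quad T\in\Po_{m+2},
\label{dec}
\end{equation}
with $[\E T]_k=[\E Z]_k=0$ for $2\le k\le m$. The constant may be random. Then $\E S'=\delta r\He_1$ if $m=2$, and $\E S'=\delta r\He_1+\delta g\He_3$ if $m=4$. Define
\[
\Delta_*=\max\left\{|S'-\E S'|,\ |T'|/\gb,\ \|Z\|_9/\eta\right\}.
\]
Let $\Delta=\max\{|\delta r|,\Delta_*\}$ if $m=2$, and $\Delta=\max\{|\delta r|,|\delta g|,\Delta_*\}$ if $m=4$.

\begin{proposition}\label{p2}
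The difference $D^+$ has a decomposition of the same kind, in which $S^+-\lambda\alpha^2\Av S$ is deterministic and
\begin{align}
\Delta_*^+&\le\Theta_m\Delta,\qquad \Theta_m=C(\kappa\alpha+\alpha^{2-m})\lambda^\mu,\label{theta}\\
\delta r^+&=\lambda\left(\delta r-2[\E\hat PS']_2\right)+{\rm O}(\eta\Delta),\label{dr}\\
\delta g^+&=L^\ep\left(\delta g-4[\E\hat PS']_4\right)+{\rm O}(\eta\Delta)\qquad(m=4).\label{dg}
\end{align}
The same holds, with $m=2$ and $T=Z=0$, for two bare potentials that differ only in $t$.
\end{proposition}

\noindent\emph{Proof.}
The conditions (D1)--(D3) are convex, so $U_s=U+sD$ satisfies them for $0\le s\le1$. Let $y_s(z)$, $f_s$ and $P_s$ refer to $U_s$, with $\tau=1$. The minimum in Eq.~(\ref{rg}) is concave in $s$, with derivative $D(y_s)$ almost everywhere. Hence
\[
\tilde V(z)-V(z)=\int_0^1D(y_s(z))\,ds .
\]
Using $y_s-z=-f_s$, we write $D(y_s)=S(z)+T(z)-P_s(z)S'(z)+X_s(z)+{\rm const}$, where
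\begin{align*}
X_s={}&Z(y_s)+\left[T(y_s)-T(z)\right]-S'(z)\left[f_s-P_s(z)\right]\\
&+\left[S(y_s)-S(z)-S'(z)(y_s-z)\right].
\end{align*}
The first term is bounded by Eq.~(\ref{transport}); it is absent for bare potentials. The other three are bounded by Taylor's theorem and Eqs.~(\ref{sup}), (\ref{disp}) and (\ref{rem}). Each of them has weight $m+4\le9$. Thus $X=\int_0^1X_s\,ds$ satisfies $\|X\|_{9,G}\le C\lambda^\mu\eta\Delta$.

Put $T_1=T-\hat PS'\in\Po_{m+2}$, so that $|T_1'|\le C\gb\Delta$. Up to a constant,
\[
D^+=\lambda\alpha^2\left(\Av S+\Av T_1+\Av X\right).
\]
From the last two terms we remove the Hermite components of degree at most $m$ of their means, and add these to the first term. This defines $S^+$, $T^+$ and $Z^+$.

Equations (\ref{poly}) and (\ref{mehler}) give
\[
|(S^+)'-\E(S^+)'|\le C\kappa\Delta,\qquad |(T^+)'|\le(\kappa+L^\ep\alpha^{2-m})|T_1'| .
\]
The mean of $X$ is even, so Lemma~\ref{l1} applies with order $m+2$:
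\[
\|Z^+\|_9\le C\lambda\alpha^2(b^{-1/2}+\alpha^{-m-2})\lambda^\mu\eta\Delta .
\]
Since $\eta^+\ge\eta/2$, these bounds prove Eq.~(\ref{theta}). Equations (\ref{dr}) and (\ref{dg}) follow from Eq.~(\ref{mehler}). \hfill$\square$

\medskip
By the choice of $\mu$, for large $b$ we have $\Theta_2\le\lambda/2$ for every $\rho>0$, and $\Theta_4\le1/2$ for $\rho>2$.

\subsection{The critical point and the thermal exponent}

We now prove Theorem~\ref{t1}. Take two bare potentials with $\tilde t>t$ and the same $g_0$ and $W$, and use $m=2$. Initially $S=(\tilde t-t)\He_2/2$ and $\Delta=\delta r$.

Equation (\ref{dr}) gives $\delta r^+=\lambda\delta r+{\rm O}(\gb\Delta)$, while $\Delta_*^+\le\lambda\Delta/2$. Therefore $\Delta_n=\delta r_n>0$ persists as long as both trajectories stay in the window, and
\begin{equation}
\Lambda_n\equiv\delta r_{n+1}/\delta r_n=\lambda+{\rm O}(\gb).
\label{Lam0}
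\end{equation}

\emph{Part (i).} Let $I_n$ be the set of $t$ for which $r_0,\dots,r_n$ lie in the window. Suppose that $I_n$ is a compact interval, which $r_n$ maps increasingly onto the window. This is true for $n=0$, since $r_0=t$. By Eq.~(\ref{Lam0}), $r_{n+1}$ is continuous and increasing on $I_n$. By Eq.~(\ref{exit}), its values at the two endpoints lie on opposite sides of the window. Hence $I_{n+1}$ has the same property. The lengths of the $I_n$ decrease geometrically, so their intersection is a single point $t_c$.

\emph{Part (ii).} The first claim is Eq.~(\ref{gconv}). The mean of $P_n-\gb\Psi_n$ is $r_n\He_1+(g_n-\gb)\He_3$, which is ${\rm O}(\gb^2)$ for large $n$. By Eq.~(\ref{poly}), its centered part has norm at most $\kappa|P_{n-1}-\gb\Psi_{n-1}|$. Thus $\limsup|P_n-\gb\Psi_n|={\rm O}(\gb^2)$. Since $\|R_n\|_5\le\gb^2$ for large $n$, the second claim follows.

\emph{Part (iii).} For $m=2$ we have $S'=\delta r\,y+c$, where $c$ is centered and linear in the Gaussian variables. It evolves by
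\[
c^+=\frac{\lambda\alpha}{b}\sum_i\left(c^{(i)}+\delta r\,G_i\right).
\]
Put $v=\E(c\hat\pi)/\delta r$, which is ${\rm O}(\gb)$. Then $[\E\hat PS']_2=\delta r\,(3\hat g+\hat r+v)$, and Eq.~(\ref{dr}) becomes
\begin{equation}
\Lambda_n=\lambda\left(1-6\hat g_n-2v_n\right)+{\rm O}(\eta_n).
\end{equation}
Equations (\ref{piflow}) and (\ref{Lam0}) give
\[
v_{n+1}=\frac{\lambda^2}{b\Lambda_n}\left(v_n+3\hat g_n\sigma^2\right)=\omega\left(v_n+3\hat g_n\sigma^2\right)+{\rm O}(\gb^2).
\]
By Eq.~(\ref{gconv}), there is an $n_0$, independent of $t$ and $\tilde t$, such that for $n\ge n_0$
\[
\eta_n=\gb^2,\qquad \hat g_n=\gb+{\rm O}(\gb^2),\qquad v_n=3(B-1)\gb+{\rm O}(\gb^2).
\]
For these $n$,
\begin{equation}
\Lambda_n=\lambda(1-6B\gb)+{\rm O}(\gb^2)=L^{2-\ep/3+{\rm O}(\ep^2)} .
\label{Lam}
\end{equation}
The factor $B$, which contains the fluctuations of the cubic coupling of the potential, has cancelled.

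Now compare $t$ with $t_c$. By Eq.~(\ref{exit}), $|r_n(t_c)|<C_0\gb^2/2$ for all $n$. Hence
\[
|t-t_c|\prod_{n<N}\Lambda_n=|r_N(t)-r_N(t_c)|
\]
lies between two positive constants independent of $t$. Taking logarithms and using Eq.~(\ref{Lam}) proves (iii). \hfill$\square$

\subsection{Convergence to the fixed point}

We next prove Theorem~\ref{t2}. Take any two trajectories that remain in $\Do(\gb^2)$ from some time $n_0$ on, with $g_n$ and $\tilde g_n$ equal to $\gb+{\rm O}(\gb^2)$. Couple them independently at time $n_0$, and through the same $G_i$ afterwards.

We use $m=4$. At time $n_0$ we choose
\[
S=\delta r\He_2/2+\delta g\He_4/4,\qquad T=0,\qquad Z=D-D(0)-S .
\]
Then $\Delta_{n_0}$ is finite by (D1).

Let $\pi_S$ be the coefficient of $y^2$ in $S'-\E S'$. We have
\[
[\E\hat PS']_4=9\hat g\,\delta g+\hat g\,\delta r+\hat r\,\delta g+\E(\hat\pi\pi_S),\qquad |\E(\hat\pi\pi_S)|\le\gb\Delta/20 .
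\]
Equation (\ref{dg}) and $B\le1.1$ then give
\begin{equation}
|\delta g^+|\le(1+18B\gb-36\gb)|\delta g|+4.2\,\gb\Delta+{\rm O}(\gb^2\Delta)\le(1-11\gb)\Delta .
\end{equation}
In addition, $\Delta_*^+\le\Delta/2$ and $\delta r^+=\lambda\delta r+{\rm O}(\gb\Delta)$.

Suppose that $|\delta r_n|=\Delta_n>0$ at some time. Then this equality persists, and $|\delta r_n|$ grows geometrically. That is impossible, because both trajectories stay in the window. Hence $\Delta_n$ is always attained by $|\delta g_n|$ or by $\Delta_*$, and
\begin{equation}
\Delta_{n+1}\le(1-11\gb)\Delta_n .
\label{contr}
\end{equation}

Apply this first to a critical trajectory $U_n$ and its shift $U_{n+1}$. The laws of $U_n-U_n(0)$ are then a Cauchy sequence in the Wasserstein distance associated with $\int|U-\tilde U|\,d\gamma$, so they converge. For functions satisfying (D2), convergence in $L^1(\gamma)$ implies locally uniform convergence. The minimizers obey Eq.~(\ref{min}), with $A$ bounded in probability uniformly in $n$. The map (\ref{rg}) therefore passes to the limit, and the limit is a fixed point. The uniform moment bounds in (D1) show that its parameter $g$ is $\lim g_n=\gb+{\rm O}(\ep^2)$.

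Finally, apply Eq.~(\ref{contr}) to two critical trajectories with different $g_0$ and $W$. It shows that their limits coincide. \hfill$\square$

\subsection{Comparison with the perturbative picture}

The coefficients of $P$ are the random potentials of the Harris--Lubensky method, and their cumulants contain the couplings (\ref{extra}). Theorem~\ref{t1}(ii) shows that these cumulants are not independent parameters. Up to an error ${\rm O}(\ep^2)$ in $F_n$, they are all fixed by $\gb$ through $\Psi_n$. This is the non-perturbative form of the conclusion of Ref.~\cite{ms}.

The Feldman operators of higher degree and the cusps are contained in $R$. Proposition~\ref{p1} halves the bound on $R$ at each step, until it reaches the level $\gb^2$ that the flow itself generates. The estimate is uniform over all functions $R$, so the admissible range of $\ep$ does not shrink with the degree of the operator. In this model, therefore, the instability proposed in Ref.~\cite{fe} does not occur. For $\rho>2$, Eq.~(\ref{contr}) shows further that every difference between critical trajectories decays exponentially.

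Only ratios of exponents enter the recursion. A hierarchical model with interaction $k^{s}$ and disorder $k^{-\rho'}$ corresponds to $\rho=2\rho'/s$. In particular, the upper critical point $s=1/2$, $\rho'=3/2$ of the three-dimensional model of Ref.~\cite{btts} corresponds to $\rho=6$, which is in the range of Theorem~\ref{t2}.

\section{Summary and discussion}
\label{sum}

We have controlled the exact RG for the probability distribution of a hierarchical random-field $\phi^4$ model below its upper critical dimension. For every $\rho>0$, one parameter has to be tuned. The critical distribution is non-Gaussian and universal up to ${\rm O}(\ep^2)$, and $\nu$ takes the value of dimensional reduction at first order. For $\rho>2$ the critical trajectories converge to a common fixed point. No replicas are used, no cumulant is discarded, and the ground state is not assumed to vary smoothly.

Several questions remain open. At $\rho=0$ we have $\kappa=1$. The noise generated by the flow then competes with the Gaussian shifts that provide the smoothing in Lemma~\ref{l1}, and our proof fails. For $0<\rho\le2$ the factor $\kappa\alpha$ in Eq.~(\ref{theta}) is not small, so we have not proved convergence to an exact fixed point. We have not treated positive temperature or the Euclidean lattice, and we make no claim about dimensional reduction at order $\ep^2$. Since $\ep$ is small, the results are compatible with a breakdown at finite $\ep$ \cite{ms,krt,ttb}, but they do not locate it.

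\appendix

\section{Proofs of the lemmas}
\label{appA}

\emph{A bound on sums.} Let $p$ be odd. Let $X_1,\dots,X_b$ be independent and centered, with $\|X_i\|_{L^q}\le q^{p/2}$ for all $q\ge2$. Then
\begin{equation}
\Big\|\sum_iX_i\Big\|_{L^q}\le C\sqrt b\,q^{p/2}.
\label{sumineq}
\end{equation}
It suffices to treat even $q$. By Jensen's inequality we may replace $X_i$ by its difference with an independent copy. The odd moments of this difference vanish. Its even moments are bounded by those of $C\zeta_i^p$, where the $\zeta_i$ are independent standard Gaussian variables, because $\E\zeta_i^{2k}\ge(2k/e)^k$. Expanding the $q$th power, we bound the left side of Eq.~(\ref{sumineq}) by $C\|\sum_i\zeta_i^p\|_{L^q}$. Hypercontractivity completes the proof.

\emph{Proof of Lemma~\ref{l1}.} Normalize $\|Y\|_{p,G}=1$ and fix $y$. Put
\[
M=|y|/\alpha,\qquad X=Y(y/\alpha+G),\qquad M_1=e(2M)^p .
\]
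The variable $X\,{\bf 1}(|X|>M_1)$ has $L^q$ norm at most $Cq^{p/2}$. For $q\ge M^2$ this is immediate. For $q<M^2$, the bound on the moment of order $M^2$ shows that the norm is at most $M_1e^{-M^2/q}\le Cq^{p/2}$.

Apply Eq.~(\ref{sumineq}) to this part of $X$, after centering. Bound the other part by $M_1\le C\alpha^{-p}|y|^p$. This proves the first claim.

For the second claim, let $w(x)=\E Y(x+G)$. Differentiating the Gaussian density gives
\[
w^{(k)}(x)=\sigma^{-k}\,\E\left[Y(x+G)\He_k(G/\sigma)\right],
\]
so $|w^{(k)}(x)|\le C(1+|x|)^p$ for $k\le m$. Subtract from $\E\Av Y(y)=w(y/\alpha)$ its Taylor polynomial of degree $m-1$ at the origin. The rest is at most $C\alpha^{-m}(1+|y|)^p$. For $|y|\le\alpha$ this follows from Taylor's theorem. For $|y|>\alpha$ it follows by bounding each term by $C|y/\alpha|^p$.

The Hermite coefficients of degree less than $m$ of this rest are at most $C\alpha^{-m}$. The Taylor polynomial disappears when those degrees are removed. The claim follows. \hfill$\square$

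\emph{Proof of Lemma~\ref{l2}.} A minimizer exists because $U(y)\ge U(0)-A|y|$. The function $F$ can only jump downwards, so $U$ is differentiable at every minimizer. This gives the first equation in (\ref{min}). If $y_\tau>0$, then $y_\tau=z-\tau F(y_\tau)\le z+A$, and the case $y_\tau<0$ is symmetric.

The map $y_\tau$ is non-decreasing. For $z<z'$, Eq.~(\ref{min}) and the one-sided bound on $F$ give
\[
z'-z\le(1+\lambda)\left[y_\tau(z')-y_\tau(z)\right].
\]
Consequently, for every realization of $U$ and every measurable $\varphi\ge0$,
\begin{equation}
\int\varphi(y_\tau(z))\,dz\le(1+\lambda)\int\varphi(y)\,dy .
\label{jac}
\end{equation}

Normalize $\|X\|_p=1$, fix $x$ and $q$, and evaluate $y_\tau$ at $z=x+G$. Put
\[
Q=\max\{q,\ 1/\mu,\ \ln(2+|x|)\},\qquad \Omega(y)=(|y|+\sqrt Q)^p(1+|y|)^{1/Q}.
\]
The density of $G$ is at most one. Hence Eq.~(\ref{jac}) gives
\[
\E\left|\frac{X(y_\tau)}{\Omega(y_\tau)}\right|^{2Q}\le(1+\lambda)\int\frac{\E|X(y)|^{2Q}}{\Omega(y)^{2Q}}\,dy\le(1+\lambda)\,2^{pQ}\int\frac{dy}{(1+|y|)^2}.
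\]
Since $|y_\tau|\le|x|+|G|+A$, we also have
\[
\|\Omega(y_\tau)\|_{L^{2Q}}\le C(|x|+\sqrt Q)^{p+1/Q}\le C(|x|+\sqrt q)^p .
\]
The Cauchy--Schwarz inequality now bounds $\|X(y_\tau)\|_{L^Q}$ by $C\lambda^{1/(2Q)}(|x|+\sqrt q)^p$. As $Q\ge q$ and $Q\ge1/\mu$, Eq.~(\ref{transport}) follows. \hfill$\square$

\section{Large fields}
\label{appB}

Here we verify (D3). We use the elementary bound
\begin{equation}
\sup_{y\ge0}\left(2\theta y-\gb y^3/4\right)={\rm O}(\theta^{3/2}\gb^{-1/2})={\rm O}(\gb^{0.775}).
\label{cubic}
\end{equation}
For a bare potential, Eq.~(\ref{W}) gives ${\rm sgn}(y)F(y)\ge\gb|y|^3/4-\theta|y|-4\gb^{3/2}$. Thus $A={\rm O}(\gb^{0.775})$ in every realization, and (D3) holds.

Now let $U$ be as in Proposition~\ref{p1}. We have already shown that $U^+$ satisfies (D2) and (D1), except that we only know $r^+={\rm O}(\gb^2)$. We treat $y>0$, since $y<0$ is symmetric. Put $y_0=\gb^{-0.1}$.

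\emph{The region $y\le y_0$.} Introduce a grid of spacing $\gb$, and let $y_j$ be the first grid point with $y_j\ge y$. By (D2), $F^+(y)\ge F^+(y_j)-\lambda\gb$. Therefore
\[
\theta y-F^+(y)\le\lambda\gb+\max_j\left[\theta y_j-\E P^+(y_j)\right]+\max_j|\Pi^+(y_j)|+\max_j|R^+(y_j)| .
\]
The second term is ${\rm O}(\gb^{0.775})$ by Eq.~(\ref{cubic}). The third has $L^2$ norm ${\rm O}(\gb y_0^2)={\rm O}(\gb^{0.8})$, because $\Pi^+$ is quadratic in $y$. There are ${\rm O}(\gb^{-1.1})$ grid points, so the fourth has $L^{11}$ norm ${\rm O}(\gb^{-0.1}\gb^{3/2}y_0^5)={\rm O}(\gb^{0.9})$. This region thus contributes $o(\gb^{0.76})$ to $\|A^+\|_{L^2}$.

\emph{The region $y\ge y_0$.} Put $\theta'=\theta/(1+\theta)$, and let $y_1$ be the minimizer at $z$. If $y_1>0$, then $f_1\ge\theta(z-f_1)-A$. If $y_1\le0$, then $f_1\ge z$. In both cases $f_1(z)\ge\min(\theta'z,z)-A$. Setting $z=y/\alpha+G_i$ and using $\lambda\theta'\ge2\theta$, we obtain for all $y>0$
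\begin{equation}
F^+(y)\ge2\theta y-\frac{\lambda\alpha}{b}\sum_i\left[A^{(i)}+\theta|G_i|+(|G_i|-y/\alpha)_+\right].
\label{far}
\end{equation}
Let $A_i^\circ$ denote the bracket at $y=y_0$. For small $\ep$ we have $\|A_i^\circ\|_{L^2}\le2\gb^{0.76}$, and hence $\lambda\alpha\E A_i^\circ\le\gb^{0.75}=\theta y_0$. For $y\ge y_0$ it follows that
\[
\theta y-F^+(y)\le\frac{\lambda\alpha}{b}\sum_i\left(A_i^\circ-\E A_i^\circ\right).
\]
The right side has $L^2$ norm at most $2\kappa\gb^{0.76}$. Since $\kappa$ is small, the two regions together give $\|A^+\|_{L^2}\le\gb^{0.76}$.

\emph{Higher moments.} Equation (\ref{far}) also shows that
\[
A^+\le\hat A\equiv\frac{\lambda\alpha}{b}\sum_i\left(A^{(i)}+2|G_i|\right).
\]
We have $\E\hat A\le2\lambda\alpha$, so
\[
A^+\le\min(A^+,2\lambda\alpha)+|\hat A-\E\hat A| .
\]
By Eq.~(\ref{sumineq}) with $p=1$, the second term has $L^q$ norm at most $C\kappa\sqrt q\le\sqrt q/2$. The first has $L^q$ norm at most $(2\lambda\alpha)^{1-2/q}\gb^{1.52/q}$. This is at most $\sqrt q/2$ for $q\ge(4\lambda\alpha)^2$. For the remaining bounded range of $q$, it is at most $\sqrt q/2$ once $\ep$ is small. Hence $\|A^+\|_{L^q}\le\sqrt q$, which completes the proof of (D3).

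\end{document}
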